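\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\X}{{\mathscr X}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\Z}{{\mathscr Z}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\eS}{{\mathscr S}}
\newcommand{\eE}{{\mathscr E}}
\newcommand{\eF}{{\mathscr F}}
\newcommand{\eG}{{\mathscr G}}
\newcommand{\eH}{{\mathscr H}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sfO}{{\mathsf O}}
\newcommand{\sfP}{{\mathsf P}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Dqct}{\D_{\mathrm{qct}}}
\newcommand{\wDqc}{\widetilde{\D}_{\mathrm{qc}}}
\newcommand{\wDqcp}{\widetilde{\D}_{\mathrm{qc}}^{+}}
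\newcommand{\BG}{{\boldsymbol\Gamma}}
\newcommand{\BL}{{\boldsymbol\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ush}[1]{#1^{\#}}
\newcommand{\Tr}[1]{{\mathrm{Tr}}_{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\newcommand{\lra}{\longrightarrow}

\title[Transitivity for formal schemes]
{Grothendieck duality and transitivity:\\ A short proof for formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A factorization of a map $f$ of noetherian formal schemes into open immersions
and pseudo-proper maps gives rise to a map
$\mathbf Lf^*\eF\otimes^{\mathbf L}\ush{f}\eG\to\ush{f}(\eF\otimes^{\mathbf L}\eG)$.
Nayak and Sastry proved that this map is independent of the factorization and
compatible with composition. We give a short proof of their theorem. The duality
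functors are made to act on pairings $\eF\otimes^{\mathbf L}\eG\to\eH$, so that a
uniqueness statement takes the place of diagram chases. Two factorizations are
then compared by a single induction, which removes one arrow at a time.
\end{abstract}

\maketitle

Throughout, formal schemes are noetherian, and ordinary schemes are counted among
them. We write $\D(\X)$ for the derived category of $\co_\X$-modules, and
$\Dqct(\X)$ for the full subcategory of complexes with quasi-coherent torsion
homology. Functors are always derived: $f^*$, $f_*$, $\otimes$ mean
$\mathbf Lf^*$, $\mathbf Rf_*$, $\otimes^{\mathbf L}$, and $\BG$ means the derived
torsion functor $\mathbf R\varGamma'_{\X}$. A complex $\eF$ belongs to
$\wDqc(\X)$ if $\BG\eF\in\Dqct(\X)$, and to $\wDqcp(\X)$ if
$\BG\eF\in\Dqct^+(\X)$.

A map of formal schemes is \emph{pseudo-proper} if it induces a proper map of the
underlying reduced schemes. The category generated by these maps and the open
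immersions is denoted $\bbG$.

\section{\bf Introduction}

\subsection{}
Let $f\colon X\to Y$ be a proper map of ordinary schemes. The projection formula
and the trace give a map $f_*(f^*\eF\otimes f^!\eG)\to\eF\otimes\eG$, and hence by
adjunction a map
\begin{equation}\label{map:intro}
f^*\eF\otimes f^!\eG\lra f^!(\eF\otimes\eG).
\end{equation}
If $f$ is only separated and of finite type, one compactifies $f$ and restricts.
For a second such map $g\colon Y\to Z$, the choice $\eF=g^!\co_Z$, $\eG=\co_Y$
yields the transitivity map $f^*g^!\co_Z\otimes f^!\co_Y\to(gf)^!\co_Z$, which
lies behind the Fubini formula for iterated residues. For this theory see
\cite[\S4.9]{notes}, and \cite[\S5]{ess} for maps essentially of finite type.

Over formal schemes Nagata's theorem is not at our disposal, so neither these
arguments nor the gluing theorems of Deligne \cite[\S3]{sga} and Zheng
\cite{zheng} apply. Nayak \cite{pasting}, building on the work of Alonso,
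Jerem\'{\i}as and Lipman \cite{dfs}, nevertheless constructed $f^!$ for all $f$ in
$\bbG$, and with it comes a completed variant $\ush{f}$. Each factorization of $f$
into open immersions and pseudo-proper maps gives an analogue of
\eqref{map:intro} for $\ush{f}$. The main theorem of Nayak and Sastry
\cite[Proposition-Definition 7.2.4]{ns} says that this analogue does not depend on
the factorization and is transitive. We prove it again here, as
Theorem~\ref{thm:main}.

\subsection{The two proofs}
The argument in \cite[\S7.2]{ns}, which is the only one we know of, uses five
lemmas and about ten diagrams of functors. It has three stages. Elementary changes
of a factorization are handled by expanding diagrams. Factorizations of an identity
map are handled by a descending induction involving a diagonal. Finally, two
factorizations of $\X\to\Y$ are pulled back along each other and compared on
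$\X\times_\Y\X$. We make two changes.

The first is to pull back an arbitrary \emph{pairing} $\eF\otimes\eG\to\eH$ of
torsion complexes. Its pullback along a pseudo-proper map is the only pairing for
which the trace is a morphism of pairings. Morphisms can be composed and can be
restricted to open subsets, and the first stage comes down to these two remarks
(Lemma~\ref{lem:moves}).

The second is to replace the other two stages by one short induction. The last
arrow of one factorization can be made the last arrow of the other, by means of a
graph, in such a way that what precedes it is no longer than before. One removes
the common arrow and repeats. Factorizations of the identity then need no separate
treatment, and neither do isomorphisms. Thus Lemmas 7.2.3 and 7.2.9 of \cite{ns},
and the comparison on $\X\times_\Y\X$, disappear.

Several ingredients are borrowed. Labelled factorizations come from \cite{ns}, and
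the statements in Lemma~\ref{lem:moves} correspond to special cases of Lemmas
7.2.5, 7.2.6 and 7.2.8 there. Our graph is a variant of the diagonal used in
\cite[\S1.2]{pasting} and \cite{ns}, a device which goes back to Verdier
\cite{verdier}. Lifting an adjoint to objects with extra structure is familiar in
category theory, see \cite{kelly}. No result of \cite{ns} is used. From
\cite{pasting} we take only the existence of $(-)^!$ with its defining properties.
These are needed to state the theorem, and they do not mention tensor products.

Sections \ref{s:basics} and \ref{s:duality} list the facts that we quote. The
theorem and its proof occupy Section~\ref{s:trans}. The appendix contains a proof
of the projection formula in the form we need, and a comment on boundedness.

\section{\bf Recollections on formal schemes}\label{s:basics}

\subsection{Torsion and completion}\label{ss:torsion}
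For the following see \cite[\S5.2 and Remarks 6.3.1]{dfs}. Let
$\eps\colon\BG\to\mathbf 1$ be the natural map. A complex $\eE$ is \emph{torsion}
if $\eps(\eE)$ is an isomorphism. Every $\BG\eH$ is torsion, and every map from a
torsion complex to $\eH$ factors uniquely through $\eps(\eH)$. There is a natural
isomorphism, compatible with $\eps$,
\begin{equation}\label{iso:gamma}
\eF\otimes\BG\eG\iso\BG(\eF\otimes\eG).
\end{equation}
The functor $\BG$ has the right adjoint
$\BL=\mathbf R\mathscr Hom(\BG\co_\X,-)$, and we let
$\eta\colon\mathbf 1\to\BL$ be the map adjoint to $\eps$. Both functors commute
with restriction to open subsets, and $\BG\eta$ and $\BL\eps$ are isomorphisms. In
particular, for torsion $\eE$ we have an isomorphism
\begin{equation}\label{iso:iota}
\iota=\BG(\eta)\circ\eps^{-1}\colon\eE\iso\BG\BL\eE.
\end{equation}

\subsection{Pseudo-proper maps}\label{ss:proper}
Pseudo-proper maps are stable under composition and under base change, and the
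fibre products concerned are noetherian \cite[\S7]{dfs}. The same holds for open
immersions. A section of a pseudo-proper map is pseudo-proper, because on reduced
schemes it is a closed immersion.

For any $f\colon\X\to\Y$, the functor $f^*$ preserves $\wDqc$ and the functor
$f_*$ preserves $\Dqct^+$ \cite[\S5.2]{dfs}. The projection map
\[
\pi_f\colon\eF\otimes f_*\eG\lra f_*(f^*\eF\otimes\eG)
\]
is defined for all ringed spaces. It commutes with restriction to open subsets of
$\Y$, and it satisfies $\pi_{gf}=g_*(\pi_f)\circ\pi_g$
\cite[Proposition 3.7.1]{notes}. If $f$ is pseudo-proper, $\eF\in\wDqc(\Y)$ and
$\eG\in\Dqct^+(\X)$, then $f^*\eF\otimes\eG\in\Dqct(\X)$ and $\pi_f$ is an
isomorphism (see \ref{ss:projection}).

\section{\bf The duality pseudofunctors}\label{s:duality}

\subsection{}\label{ss:shriek}
By \cite[Theorem 6.1]{dfs} and \cite[\S7.1 and Definition 2.2.1]{pasting}, there
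is a normalized contravariant pseudofunctor $(-)^!$ on $\bbG$, with values in the
categories $\Dqct^+$, which has the following properties.
\begin{enumerate}
\item[(D1)] For pseudo-proper $p\colon\X\to\Y$, the functor $p^!$ is the
restriction of a right adjoint to $p_*\colon\Dqct(\X)\to\Dqct(\Y)$. The counits
$t_p\colon p_*p^!\to\mathbf 1$ satisfy $t_1=1$, and $t_{rp}=t_r\circ r_*(t_p)$
under the comparison isomorphism $(rp)^!\cong p^!r^!$.
\item[(D2)] On open immersions, $(-)^!$ is identified with the pseudofunctor
$(-)^*$.
\item[(D3)] Let $p\colon\X\to\Y$ be pseudo-proper and $u\colon\U\to\Y$ an open
immersion, and let $p'\colon p^{-1}\U\to\U$ and $u'\colon p^{-1}\U\to\X$ be the
induced maps. Then the comparison isomorphism ${u'}^*p^!\cong{p'}^!u^*$ is the
base-change map. That is, together with $u^*p_*=p'_*{u'}^*$, it identifies
$u^*(t_p)$ with $t_{p'}$.
\end{enumerate}

\subsection{}\label{ss:sharp}
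For $f\colon\X\to\Y$ in $\bbG$ one sets, as in \cite[\S3.1]{ns},
\[
\ush{f}=\BL f^!\BG\colon\wDqcp(\Y)\lra\wDqcp(\X).
\]
The comparison isomorphisms for $\ush{(-)}$ are the composites
\begin{equation}\label{iso:compare}
\ush{(gf)}\iso\BL f^!g^!\BG\xrightarrow{\;\text{via }\iota\;}
\BL f^!\BG\BL g^!\BG=\ush{f}\ush{g}.
\end{equation}
For an open immersion $u$, the isomorphism $\BL u^*(\eps)$ identifies $\ush{u}$
with $\BL u^*$. For a pseudo-proper map $p$, the functor $\ush{p}$ is right adjoint
to $p_*\BG$ \cite[6.1.4]{dfs}, with counit
\begin{equation}\label{map:Tr}
\Tr{p}\colon p_*\BG\BL p^!\BG\xrightarrow{\;p_*\iota^{-1}\;}p_*p^!\BG
\xrightarrow{\;t_p\;}\BG\xrightarrow{\;\eps\;}\mathbf 1.
\end{equation}
These two descriptions define $\ush{u}$ and $\ush{p}$ on all of $\wDqc$.

\section{\bf Transitivity}\label{s:trans}

\subsection{The map $\chi$}\label{ss:chi}
We recall the construction in \cite[\S7.2]{ns}. A \emph{labelled map} is either an
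open immersion carrying the label $\sfO$ or a pseudo-proper map carrying the label
$\sfP$. For a labelled map $a\colon\X\to\Y$, and for $\eF\in\wDqc(\Y)$ and
$\eG\in\wDqcp(\Y)$, the map
\[
\chi_a(\eF,\eG)\colon a^*\eF\otimes\ush{a}\eG\lra\ush{a}(\eF\otimes\eG)
\]
is defined as follows. If the label is $\sfP$, it is adjoint to
\begin{equation}\label{map:chi-P}
a_*\BG(a^*\eF\otimes\ush{a}\eG)\cong\eF\otimes a_*\BG\ush{a}\eG
\xrightarrow{\;1\otimes\Tr{a}\;}\eF\otimes\eG,
\end{equation}
where the isomorphism comes from \eqref{iso:gamma} and $\pi_a$. If the label is
$\sfO$, it is $q(a^*\eF,a^*\eG)$. Here
$q(\eE,\eE')\colon\eE\otimes\BL\eE'\to\BL(\eE\otimes\eE')$ is adjoint to the map
\[
\BG(\eE\otimes\BL\eE')\cong\eE\otimes\BG\BL\eE'\lra\eE\otimes\eE'
\]
given by the counit $\BG\BL\to\mathbf 1$.

A \emph{labelled factorization} of $f$ is a sequence $W=(a_1,\dots,a_n)$ of
labelled maps with $f=a_n\cdots a_1$. Put $W^*=a_1^*\cdots a_n^*$, and define $W^!$
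and $\ush{W}$ in the same way. The rule
$\chi_{(a,V)}=\ush{a}(\chi_V)\circ\chi_a$ defines, by recursion on the length, a
map $\chi_W(\eF,\eG)\colon W^*\eF\otimes\ush{W}\eG\to\ush{W}(\eF\otimes\eG)$.

Given a map $\mu\colon\eF\otimes\eG\to\eH$ with $\eH\in\wDqcp(\Y)$, set
$\chi_W[\mu]=\ush{W}(\mu)\circ\chi_W(\eF,\eG)$. The recursion then reads
\begin{equation}\label{eq:iterate}
\chi_W[\mu]=\chi_{a_1}[\,\chi_{a_2}[\,\cdots\chi_{a_n}[\mu]\cdots]\,].
\end{equation}
The canonical isomorphisms $W^*\cong f^*$ and $\ush{W}\cong\ush{f}$ turn
$\chi_W[\mu]$ into a map
\[
\chi^f_W[\mu]\colon f^*\eF\otimes\ush{f}\eG\lra\ush{f}\eH.
\]
Whenever $\ush{f}(\eF\otimes\eG)$ is defined, that is, whenever
$\eF\otimes\eG\in\wDqcp(\Y)$ (cf.~\ref{ss:bounded}), we may take $\mu=1$. This
gives the map $\chi^f_W(\eF,\eG)$ of \cite{ns}, and in that case, for every $\mu$,
\begin{equation}\label{eq:mu}
\chi^f_W[\mu]=\ush{f}(\mu)\circ\chi^f_W(\eF,\eG).
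\end{equation}

\begin{thm}[Nayak--Sastry]\label{thm:main}
Let $\X\xrightarrow{f}\Y\xrightarrow{g}\Z$ be maps in $\bbG$.
\begin{enumerate}
\item[(i)] Let $\eF\in\wDqc(\Y)$ and $\eG,\eH\in\wDqcp(\Y)$. For every
$\mu\colon\eF\otimes\eG\to\eH$, the map $\chi^f[\mu]:=\chi^f_W[\mu]$ is the same
for all labelled factorizations $W$ of $f$. In particular, so is
$\chi^f(\eF,\eG):=\chi^f_W(\eF,\eG)$.
\item[(ii)] Let $\eF\in\wDqc(\Z)$ and $\eG,\eH\in\wDqcp(\Z)$. For every
$\mu\colon\eF\otimes\eG\to\eH$, the comparison isomorphisms identify
$\chi^{gf}[\mu]$ with $\chi^f[\chi^g[\mu]]$. In particular, the diagram
\[
\xymatrix@C=2.4em{
f^*g^*\eF\otimes\ush{f}\ush{g}\eG\ar[r]^-{\chi^f}\ar[d]_{\cong}
&\ush{f}(g^*\eF\otimes\ush{g}\eG)\ar[r]^-{\ush{f}\chi^g}
&\ush{f}\ush{g}(\eF\otimes\eG)\ar[d]^{\cong}\\
(gf)^*\eF\otimes\ush{(gf)}\eG\ar[rr]^-{\chi^{gf}}
&&\ush{(gf)}(\eF\otimes\eG)
}
\]
commutes whenever its vertices are defined.
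\end{enumerate}
\end{thm}

The case $\eG=\co_\Y$ of (i) gives the natural transformation
$f^*(-)\otimes\ush{f}\co_\Y\to\ush{f}$ on $\wDqcp(\Y)$. Its value at
$\ush{g}\co_\Z$ is the transitivity map
$f^*\ush{g}\co_\Z\otimes\ush{f}\co_\Y\to\ush{(gf)}\co_\Z$. We prove the theorem
after three lemmas.

\subsection{Pairings}\label{ss:pairings}
Fix a formal scheme $\eS$ and a complex $\eF\in\wDqc(\eS)$. In the lemmas below
all formal schemes and maps are over $\eS$. The inverse image of $\eF$ on any of
them is again written $\eF$.

\begin{defi}
A \emph{pairing} on $\X$ is a triple $M=(\eG,\eH,\mu)$, where
$\eG,\eH\in\wDqcp(\X)$ and $\mu\colon\eF\otimes\eG\to\eH$ is a map, the
\emph{structure map} of $M$. The pairing is \emph{torsion} if $\eG$ and $\eH$ are.
A \emph{morphism} $M\to(\eG',\eH',\mu')$ consists of maps
$\alpha\colon\eG\to\eG'$ and $\beta\colon\eH\to\eH'$ such that
$\beta\circ\mu=\mu'\circ(1\otimes\alpha)$.
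\end{defi}

Pairings on $\X$ form a category, in which $(\alpha,\beta)$ is invertible as soon
as $\alpha$ and $\beta$ are. When we say that a natural transformation is a
morphism of pairings, we refer to its values at $\eG$ and $\eH$.

Two functors act on pairings in an evident way. For an open immersion $u$ we have
the restriction $u^*M$. For pseudo-proper $p$ and torsion $M$ we have
\[
p_*M=(p_*\eG,\;p_*\eH,\;p_*(\mu)\circ\pi_p).
\]
By the properties of $\pi$ in \ref{ss:proper}, the identities $(rp)_*=r_*p_*$ and
$u^*p_*=p'_*{u'}^*$ occurring in (D1) and (D3) hold for pairings. The remaining
functors are dealt with by the next lemma.

\begin{lem}\label{lem:lift}
Let $M=(\eG,\eH,\mu)$ be a pairing on $\Y$.
\begin{enumerate}
\item[(a)] There is a unique pairing $\BG M$ on the complexes $\BG\eG,\BG\eH$ for
which $\eps\colon\BG M\to M$ is a morphism.
\item[(b)] There is a unique pairing $\BL M$ on the complexes $\BL\eG,\BL\eH$ for
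which $\eta\colon M\to\BL M$ is a morphism.
\item[(c)] If $M$ is torsion and $p\colon\X\to\Y$ is pseudo-proper, there is a
unique pairing $p^!M$ on the complexes $p^!\eG,p^!\eH$ for which
$t_p\colon p_*p^!M\to M$ is a morphism.
\end{enumerate}
All three constructions are functorial in $M$.
\end{lem}

\begin{proof}
The conditions on the new structure map $\nu$ are, respectively,
\[
\eps\circ\nu=\mu\circ(1\otimes\eps),\qquad
\nu\circ(1\otimes\eta)=\eta\circ\mu,\qquad
t_p\circ p_*(\nu)\circ\pi_p=\mu\circ(1\otimes t_p).
\]
Each has exactly one solution. For the first, this is because $\eF\otimes\BG\eG$ is
torsion; the solution is \eqref{iso:gamma} followed by $\BG\mu$. For the second,
it is because $\BG(1\otimes\eta)\cong1\otimes\BG\eta$ is invertible and $\BL$ is
right adjoint to $\BG$. For the third, it follows from (D1), since $\pi_p$ is
invertible.

Let $T$ be $\BG$, $\BL$ or $p^!$. As the equations are natural in $\eG$ and $\eH$,
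so is the map
$\Hom(\eF\otimes\eG,\eH)\to\Hom(\eF\otimes T\eG,T\eH)$ which sends $\mu$ to $\nu$.
It therefore turns a relation $\beta\circ\mu=\mu'\circ(1\otimes\alpha)$ into
$T\beta\circ\nu=\nu'\circ(1\otimes T\alpha)$.
\end{proof}

For a labelled map $a$ and a torsion pairing $M$, let $a^!M$ be the pairing in (c)
if the label is $\sfP$, and let it be $a^*M$ if the label is $\sfO$. Iterating, we
get $W^!M$ for every labelled factorization $W$.

\begin{lem}\label{lem:chi}
Let $W$ be a labelled factorization of $f\colon\X\to\Y$, and let $M=(\eG,\eH,\mu)$
be a pairing on $\Y$. The isomorphism $W^!\cong f^!$ carries the structure map of
$\BL W^!\BG M$ to $\chi^f_W[\mu]$.
\end{lem}

\begin{proof}
By \eqref{iso:iota} and Lemma~\ref{lem:lift}, the map $\iota\colon N\to\BG\BL N$
is an isomorphism of pairings for every torsion pairing $N$. Suppose first that
$W=(a)$, and let $\nu$ be the structure map of $\BL a^!\BG M$.

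If the label is $\sfP$, the three arrows in \eqref{map:Tr} are morphisms of
pairings, and hence so is $\Tr{a}\colon a_*\BG(\BL a^!\BG M)\to M$. This says that
$\Tr{a}\circ a_*\BG(\nu)$ is \eqref{map:chi-P} followed by $\mu$. By adjunction,
$\nu=\chi_a[\mu]$.

If the label is $\sfO$, note that $q\circ(1\otimes\eta)=\eta$, both sides being
adjoint to $\eps$. Hence $\chi_a[\mu]=\BL(a^*\mu)\circ q$ satisfies the equation
which defines the structure map of $\BL a^*M$. The identification
$\BL a^*(\eps)\colon\BL a^*\BG M\to\BL a^*M$ is a morphism of pairings, so again
$\nu=\chi_a[\mu]$.

In general, \eqref{eq:iterate} now shows that $\chi_W[\mu]$ is the structure map of
$(\BL a_1^!\BG)\cdots(\BL a_n^!\BG)M$. By \eqref{iso:compare}, the isomorphism
$\ush{W}\cong\ush{f}$ removes each inner $\BG\BL$ by means of $\iota^{-1}$ and then
applies $W^!\cong f^!$. The first of these steps is an isomorphism of pairings onto
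$\BL W^!\BG M$.
\end{proof}

\subsection{Comparison of factorizations}\label{ss:compare}
For labelled factorizations $V$ and $W$ of the same map $f$, write $V\sim W$ if the
canonical isomorphism $V^!\cong f^!\cong W^!$ is a morphism $V^!M\to W^!M$ for
every torsion pairing $M$. The empty sequence $\varnothing$ is allowed as a
factorization of an identity map. Clearly $\sim$ is an equivalence relation. It is
preserved when a labelled map $a$ is attached to both sides at either end, since
$a^!$ is a functor on torsion pairings and the comparison isomorphisms are
associative.

\begin{lem}\label{lem:moves}
The following relations hold.
\begin{enumerate}
\item[(a)] $(1)\sim\varnothing$ for an identity map with either label.
\item[(b)] $(a,b)\sim(ba)$ if $a$, $b$ and $ba$ carry the same label.
\item[(c)] $(a',b)\sim(b',a)$ if $a$ and $b$ are labelled maps with a common
target, and $a'$, $b'$ are their base changes along each other, labelled as $a$,
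$b$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from (D1) and (D2), and so is (b) for the label $\sfO$. For
the label $\sfP$, the composite
\[
(ba)_*a^!b^!M=b_*a_*a^!b^!M\xrightarrow{\;b_*t_a\;}b_*b^!M\xrightarrow{\;t_b\;}M
\]
is a morphism of pairings, and it is $t_{ba}$ by (D1). Hence $a^!b^!M=(ba)^!M$, by
the uniqueness in Lemma~\ref{lem:lift}(c).

If the labels in (c) agree, apply (b) twice. If not, we are in the situation of
(D3). Restricting $t_p\colon p_*p^!M\to M$ to $\U$ gives a morphism
$p'_*({u'}^*p^!M)\to u^*M$, which is $t_{p'}$ by (D3). The same uniqueness gives
${u'}^*p^!M={p'}^!u^*M$.
\end{proof}

\begin{proof}[Proof of \textup{\ref{thm:main}(i)}]
By Lemma~\ref{lem:chi}, it is enough to show that $V\sim W$ for any two labelled
factorizations of any map $f\colon\X\to\Y$ over $\eS$. By
Lemma~\ref{lem:moves}(a) we may assume that both begin with a map labelled $\sfP$.
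For such pairs we use induction on the sum of the lengths.

If both have length one, they are equal. Otherwise, by symmetry, we may write
$W=(W_0,a)$, where $a\colon\Z\to\Y$ is a labelled map and $W_0$ is a non-empty
factorization of a map $h\colon\X\to\Z$. Let $V'$ be the base change of $V$ along
$a$, with the same labels, and let $\gamma=(1,h)$ be the graph of $h$:
\[
\xymatrix{
\X\ar[r]^-{\gamma}\ar@{=}[dr]
&\X\times_\Y\Z\ar[rr]^-{V'}\ar[d]^{a'}&&\Z\ar[d]^{a}\\
&\X\ar[rr]_-{V}&&\Y.
}
\]
Give $a'$ the label of $a$. If this is $\sfP$, then the section $\gamma$ of $a'$ is
pseudo-proper. If it is $\sfO$, then, since $f$ factors through $a$, we may take
$\X\times_\Y\Z=\X$ and $\gamma=a'=1$. In both cases we can give $\gamma$ the label
$\sfP$, and $(\gamma,a')\sim\varnothing$ by Lemma~\ref{lem:moves}(a) and (b).

Let $V_0$ be obtained from $(\gamma,V')$ by composing its first two members, both
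of which are labelled $\sfP$. Then $V_0$ and $W_0$ are factorizations of $h$
beginning with the label $\sfP$. The first is as long as $V$ and the second is
shorter than $W$, so $V_0\sim W_0$ by induction. Therefore
\[
V\sim(\gamma,a',V)\sim(\gamma,V',a)\sim(V_0,a)\sim(W_0,a)=W.
\]
Here the second step is Lemma~\ref{lem:moves}(c), used once for each member of $V$,
and the third is Lemma~\ref{lem:moves}(b).
\end{proof}

\begin{proof}[Proof of \textup{\ref{thm:main}(ii)}]
Choose labelled factorizations $V$ of $f$ and $W$ of $g$. By (i) we may compute
$\chi^{gf}$ from $(V,W)$, and $\chi_{(V,W)}[\mu]=\chi_V[\chi_W[\mu]]$ by
\eqref{eq:iterate}. As $\chi_V$ is bifunctorial and the comparison isomorphisms are
associative, this is the first assertion. For the diagram, take $\mu=1$ and apply
\eqref{eq:mu} to the map $\chi^g(\eF,\eG)$.
\end{proof}

\appendix

\section{Projection and boundedness}

\subsection{}\label{ss:projection}
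The projection isomorphism is already used in \eqref{map:chi-P} to define $\chi$.
For completeness we include the usual argument for the last assertion of
\ref{ss:proper}.

The complexes $\eG$ and $f_*\eG$ are torsion, and $\BG f^*\BG\cong\BG f^*$
\cite[Proposition 5.2.8]{dfs}. So by \eqref{iso:gamma} we may replace $\eF$ by
$\BG\eF$. We may also assume that $\Y=\Spf A$. Then
$\eF\cong\kappa^*\widetilde K$ for a complex $K$ of $A$-modules, where
$\kappa\colon\Spf A\to\Spec A$ is the completion map
\cite[Proposition 5.2.4]{dfs}. Consider all $K\in\D(A)$ such that the assertion
holds for $\kappa^*\widetilde K$. They form a triangulated subcategory containing
$A$. It is closed under direct sums, because $f_*$ commutes with direct sums on
$\Dqct(\X)$ \cite[Proposition 3.5.2]{dfs}. Hence it is all of $\D(A)$.

\subsection{}\label{ss:bounded}
The statement in \cite{ns} applies $\ush{f}$ to tensor products of objects of
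$\wDqcp$, and so it tacitly requires these products to lie in $\wDqcp$. This is
what the words ``whenever its vertices are defined'' in
Theorem~\ref{thm:main} refer to. The following example, which is essentially
Neeman's \cite[Example 6.5]{bous}, shows that the requirement comes from $(-)^!$
itself.

Let $p\colon\Spec\bbZ\to\Spec\bbZ[x]/(x^2)$ be the closed immersion, and let
$\eF=\eG=\bbZ$. Then $\eF\otimes\eG=\bigoplus_{n\ge0}\bbZ[n]$. Let $\U$ be the open
set on which $2$ is invertible. On $H^0$, the base-change map of (D3) for this
complex is
\[
\Bigl(\prod_{n\ge0}\bbZ\Bigr)[1/2]\lra\prod_{n\ge0}\bbZ[1/2],
\]
which is not surjective. So no extension of $(-)^!$ satisfying (D1)--(D3) is
defined on $\eF\otimes\eG$. The assertions about $\chi^f[\mu]$ in
Theorem~\ref{thm:main} hold with no condition on the tensor products.

\end{document}
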